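\documentclass{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\ms}{\mathscr}
\newcommand{\p}{\partial}

\title{A short proof of the Mond conjecture for wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha proved that, in the frontal nice dimensions or in corank one, the frontal codimension of a wave front is at most its frontal Milnor number, and that the two agree for quasihomogeneous germs. We give a direct proof. Projecting the front to a hyperplane expresses the logarithmic derivative of its equation as a trace. This yields an explicit matrix whose cokernel compares the two invariants, and the size of the matrix forces the length of the cokernel to be conserved under deformation. Stable unfoldings, free divisors and the theorems of Damon and of Damon and Mond are not needed.
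\end{abstract}

\maketitle

\section{Introduction}

For an isolated hypersurface singularity $g=0$ with Jacobian ideal $J(g)$, the difference $\mu-\tau$ between the Milnor and Tjurina numbers is the dimension of
\[
K(g)=\frac{J(g)+(g)}{J(g)}.
\]
Hence $\mu\ge\tau$, and Euler's formula gives equality in the quasihomogeneous case. Mond \cite{Mond91} conjectured the same behaviour for $\ms A$-finite map germs $(\C^n,S)\to(\C^{n+1},0)$ in the nice dimensions, with the image Milnor number in place of $\mu$ and the $\ms A_e$-codimension in place of $\tau$. The cases $n=1,2$ were settled in \cite{JS,Mond91,Mond95}, and a recent preprint of Rim\'anyi \cite{Rimanyi} treats monogerms of corank one with $n=3$. The analogue for discriminants of maps $(\C^n,S)\to(\C^p,0)$, $n\ge p$, is due to Damon and Mond \cite{DM}.

Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{Surfaces,Corank1} carried the question over to frontals, the maps which admit a holomorphic field of tangent hyperplanes. Allowing only frontal deformations, one obtains a frontal codimension and a frontal Milnor number, and the conjecture becomes
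\begin{equation}\label{eq:mond}
\codim_{\ms F_e}(f)\le\mu_{\ms F}(f),
\end{equation}
with equality for quasihomogeneous $f$. In \cite{MNO} they established it for finite, $\ms F$-finite wave fronts, provided that the dimensions are frontal nice or the corank is one.

There are two proofs in \cite{MNO}. Both pass to a stable unfolding of $f$ and rest on a frontal version of Damon's theorem \cite{Damon}. The first then transfers the two invariants to a generating family and quotes \cite{DM}. The second adapts the Jacobian module of Fern\'andez de Bobadilla, Nu\~no-Ballesteros and Pe\~nafort Sanchis \cite{FNP}. It identifies $\mu_{\ms F}(f)$ with a Samuel multiplicity, and shows that the module is Cohen--Macaulay using the freeness of discriminants \cite{Looijenga} and a theorem of Pellikaan.

In this paper we replace these steps by the Leibniz rule. In suitable coordinates $(u,v)\in\C^n\times\C$, the image of $f$ is the graph of an $m$-valued function, with equation $g=\prod_j(v-q^j(u))$. For any vector field $\eta$,
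\[
\frac{\eta(g)}{g}=\sum_{j=1}^m\frac{\eta(v-q^j)}{v-q^j}.
\]
From this identity we read off an $(m+1)\times(m+n+1)$ matrix. Its cokernel has length $\codim_{\ms F_e}(f)+\dim_\C K(g)$ for the germ $f$, and total length $\mu_{\ms F}(f)$ for a stable perturbation. For a matrix of this size in $n+1$ variables the length is conserved, so
\begin{equation}\label{eq:main}
\mu_{\ms F}(f)=\codim_{\ms F_e}(f)+\dim_\C K(g).
\end{equation}
The conjecture then follows just as it does for isolated singularities (Theorem \ref{thm:main}).

The argument occupies \S\ref{sec:codim} and \S\ref{sec:matrix}. In \S\ref{sec:prelim} we collect the background that it shares with the earlier proofs: Siersma's formula and the classical description of stable wave fronts. The only other ingredient is the Buchsbaum--Rim resolution of the cokernel of a matrix.

Several ideas come from earlier work. The plan of combining Siersma's formula with a presentation matrix of the right size is that of Damon and Mond \cite{DM}. The exact sequence in Proposition \ref{prop:exact} and the shape of \eqref{eq:main} are modelled on \cite[\S3]{FNP}. Presenting the ring of the source by means of a finite projection is the method of Mond and Pellikaan \cite{MP}. For versal unfoldings of functions, the description of logarithmic vector fields by a multiplication operator goes back to K.~Saito (see \cite[\S13]{Hertling} and \cite[\S2]{CMS}). What we add is the use of the trace to write down the required matrix directly on an unstable front.

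\section{Germs of wave fronts}\label{sec:prelim}

\subsection{Frontal deformations}
Our definitions are those of \cite{Corank1,MNO}. Let $f\colon(\C^n,S)\to(\C^{n+1},0)$ be a finite holomorphic germ, with $n\ge1$ and $S$ finite, and let $X$ be its image. We write $\ms O_n$ for the functions on $(\C^n,S)$, and $\theta_n$, $\theta_{n+1}$ for the vector fields on the source and the target. The corank of $f$ is the largest corank of a branch.

\begin{definition}
The germ $f$ is \textbf{frontal} if $\nu\circ df=0$ for some nowhere zero holomorphic field of covectors $\nu$ along $f$. It is a \textbf{wave front} if, in addition, the lift $(f,[\nu])$ to $PT^*\C^{n+1}$ is an immersion.
\end{definition}

A finite germ is immersive on a dense set (it is a \emph{proper} frontal), so $\nu$ is unique up to a unit. A covector which annihilates the differential of an unfolding $F=(f_t,t)$ has the form $\nu_t-\nu_t(\p f_t/\p t)\,dt$, with $\nu_t\circ df_t=0$. Hence $F$ is frontal exactly when $\nu$ extends to a holomorphic family $\nu_t$ with $\nu_t\circ df_t=0$. In that case, if $f$ is a wave front, so is $f_t$ for small $t$.

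For a wave front $f$, the velocities $\p f_t/\p t|_{t=0}$ of the frontal unfoldings form a vector space $\ms F(f)$, which contains
\[
T\ms A_ef=\{df(\zeta)+\eta\circ f:\ \zeta\in\theta_n,\ \eta\in\theta_{n+1}\}.
\]
The \textbf{frontal codimension} is $\codim_{\ms F_e}(f)=\dim_\C\ms F(f)/T\ms A_ef$, and $f$ is \textbf{$\ms F$-finite} when this number is finite. We call $f$ \textbf{stable} if all its frontal unfoldings are $\ms A$-trivial. As usual, a finite wave front is stable if and only if its frontal codimension is zero (\cite{Ishikawa}, \cite[\S3]{Corank1}).

We say that $f$ is \textbf{quasihomogeneous} if, in suitable coordinates, each branch is equivariant for $\C^*$-actions with positive weights, the action on the target being the same for all branches. Then $X$ is quasihomogeneous, that is, it has a weighted homogeneous reduced equation $g'$ in suitable coordinates. For any reduced equation $g$ of a hypersurface germ $X$,
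\begin{equation}\label{eq:euler}
X\text{ quasihomogeneous}\quad\Longrightarrow\quad K(g)=0.
\end{equation}
Indeed, $g=eg'$ for a unit $e$, and the Euler field $E$ gives $E(g)=(\deg g'+E(e)/e)\,g$. The factor in brackets is a unit, because $E$ vanishes at the origin.

\subsection{The frontal Milnor number}
A \textbf{frontal stabilisation} of $f$ is a one-parameter frontal unfolding with a representative in which all the multigerms of $f_t$ are stable for $t\neq0$. The dimensions $(n,n+1)$ are \textbf{frontal nice} if every proper frontal germ with isolated instability has a frontal stabilisation, and the stable frontal germs fall into finitely many $\ms A$-classes.

Suppose that $f$ has isolated instability and that $f_t$ is a frontal stabilisation. Let $g_t$ be a holomorphic family of reduced equations for the images $X_t$, and let $B_\epsilon$ be a small Milnor ball for $X$. Since $f$ is stable at the points of $X\cap\p B_\epsilon$, the family is topologically trivial over the Milnor sphere. Thus, as in \cite{Mond91}, the following result applies.

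\begin{theorem}[Siersma {\cite[Theorem 2.3]{Siersma}}]\label{thm:siersma}
For small $t\ne0$, if the critical points of $g_t$ in $B_\epsilon\setminus X_t$ are isolated, then $X_t\cap B_\epsilon$ is homotopy equivalent to a wedge of
\[
\sum_{y\in B_\epsilon\setminus X_t}\dim_\C\frac{\ms O_{\C^{n+1},y}}{J(g_t)}
\]
spheres of dimension $n$.
\end{theorem}

The number of spheres is, by definition, the \textbf{frontal Milnor number} $\mu_{\ms F}(f)$.

\subsection{Stable wave fronts}
Apart from ensuring that a stabilisation exists, the hypothesis on the dimensions or the corank is used only through the following classical fact. We recall its derivation in order to cover multigerms and the above definition of nice dimensions.

\begin{proposition}\label{prop:stable}
Let $f$ be a finite stable wave front. If $f$ has corank at most $1$, or if $(n,n+1)$ are frontal nice dimensions, then $X$ is quasihomogeneous.
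\end{proposition}

\begin{proof}
By \cite[Chapters 19--21]{AGV}, the branch of $f$ at $s\in S$ has a generating family $h_s(z,y)$. This means that it is the projection to $y\in\C^{n+1}$ of the manifold cut out transversally by $h_s=\p h_s/\p z=0$, with $\nu=d_yh_s$. One variable $z$ suffices if the corank is at most $1$. The local algebra of the branch is thus the Tjurina algebra $Q_s$ of $\phi_s=h_s(\cdot,0)$; let $\tau_s$ be its dimension. The stability criterion reads
\begin{equation}\label{eq:versal}
f\text{ is stable}\iff\text{the }n+1\text{ tuples }\big(\p h_s/\p y_i|_{y=0}\big)_{s\in S}\text{ span }\textstyle\bigoplus_sQ_s.
\end{equation}
(For any $S$, this also follows from Proposition \ref{prop:codim} below and Nakayama's lemma.)

Induce $h_s$ from the miniversal deformation of $\phi_s=0$ by a map $\kappa_s$ to $\C^{\tau_s}$. Then $X=\bigcup_s\kappa_s^{-1}(\Delta_s)$, where $\Delta_s$ is the discriminant. By \eqref{eq:versal}, the components of $\kappa=(\kappa_s)_s$ are part of a coordinate system. The discriminant of an ADE singularity is weighted homogeneous with positive weights, so it suffices to see that each $\phi_s$ is of type ADE.

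This is clear in one variable. It also holds if $n\le6$, since then $\tau_s\le7$, whereas every other singularity deforms to one of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$ \cite[Chapter 15]{AGV} and so has $\tau\ge8$. Finally, no $n\ge7$ is frontal nice. For such $n$, the smooth cubics $z_1^3+z_2^3+z_3^3+cz_1z_2z_3$, which have $\tau=8$, admit versal deformations with $n+1$ parameters. These generate stable wave fronts whose local algebras determine the $j$-invariant of the cubic, because an isolated hypersurface singularity is determined by its dimension and its Tjurina algebra \cite{MY}.
\end{proof}

\begin{remark}\label{rem:existence}
A finite wave front of corank at most $1$ with isolated instability has a frontal stabilisation for every $n$, by the usual transversality argument. Take $h_s=z^{\tau_s+1}+\sum_{j<\tau_s}\kappa_{s,j}(y)z^j$. Replacing $\kappa$ by $\kappa+c$, with $c$ constant, gives a frontal unfolding $f_c$. Stratify the space of such tuples of polynomials by the multiplicities of their roots. Vectors tangent to a stratum have zero class in the Tjurina algebras, so by \eqref{eq:versal} $f_c$ is stable wherever $\kappa+c$ is transverse to the strata. By Sard's theorem, for almost all $c$ this holds everywhere. The pairs $(y,c)$ at which stability fails form an analytic set meeting $c=0$ at most at the origin. Its projection to the $c$-space is therefore a proper analytic germ, and any line through $0$ not contained in it gives a stabilisation.
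\end{remark}

\section{The frontal codimension in terms of functions}\label{sec:codim}

From now on $f$ is a finite wave front. Choose linear coordinates $(u,v)\in\C^n\times\C$ so that the $v$-axis lies neither in $X$ nor in any of the hyperplanes $\ker\nu(s)$, $s\in S$. Then $f=(p,q)$ with $p\colon(\C^n,S)\to(\C^n,0)$ finite, and we may normalise $\nu$ so that
\begin{equation}\label{eq:contact}
\nu=dv-\lambda\cdot du,\qquad dq=\lambda\cdot dp,\qquad\lambda\in(\ms O_n)^n.
\end{equation}
Since $(p,q,\lambda)$ is an immersion, \eqref{eq:contact} shows that $(p,\lambda)$ is an immersion into $\C^{2n}$. It is Lagrangian, because $\sum_id\lambda_i\wedge dp_i=d(dq)=0$. The same coordinates serve at nearby points and for the nearby members of a frontal unfolding.

The next statement is a form of the standard fact that infinitesimal deformations of a Legendrian submanifold are given by functions on it (cf.\ \cite{Ishikawa}).

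\begin{proposition}\label{prop:codim}
The map $\xi\mapsto\nu(\xi)$ induces an isomorphism
\[
\frac{\ms F(f)}{T\ms A_ef}\cong\frac{\ms O_n}{\{\nu(\eta\circ f):\eta\in\theta_{n+1}\}}.
\]
\end{proposition}

\begin{proof}
It suffices to show that $\nu\colon\ms F(f)\to\ms O_n$ is onto with kernel $df(\theta_n)$, and this can be done one branch at a time.

Any element of $\ms O_n$ can be written as $H(p,\lambda)$ for a function $H(u,\lambda)$. Put $\alpha=dv-\lambda\cdot du$ on $\C^{2n+1}$ and
\[
Z=-H_\lambda\cdot\p_u+H_u\cdot\p_\lambda+(H-\lambda\cdot H_\lambda)\,\p_v.
\]
Then $\alpha(Z)=H$ and $\iota_Zd\alpha=-dH$, so the flow of $Z$ preserves $\alpha$. Applied to $(p,q,\lambda)$, it gives a frontal unfolding whose velocity $\xi$ satisfies $\nu(\xi)=H(p,\lambda)$.

Clearly $\nu$ kills $df(\theta_n)$. Conversely, let $\xi=(\dot p,\dot q)$ be the velocity of a frontal unfolding. Differentiating $dq_t=\lambda_t\cdot dp_t$ at $t=0$ gives
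\[
d(\nu(\xi))=d(\dot q-\lambda\cdot\dot p)=\dot\lambda\cdot dp-\dot p\cdot d\lambda.
\]
If $\nu(\xi)=0$, then $(\dot p,\dot\lambda)$ is symplectically orthogonal to the Lagrangian immersion $(p,\lambda)$, and hence tangent to it. So $\dot p=dp(\zeta)$ for some $\zeta\in\theta_n$, and $\dot q=\lambda\cdot\dot p=dq(\zeta)$.
\end{proof}

The quotient on the right is the stalk at $0$ of a coherent sheaf $\ms T$ on the target. Its stalk $\ms T_y$ is zero for $y\notin X$, and for $y\in X$ its dimension is the frontal codimension of the multigerm of $f$ over $y$. A coherent sheaf with a finite-dimensional stalk at $0$ vanishes on a punctured neighbourhood of $0$, which gives:

\begin{corollary}\label{cor:isolated}
If $f$ is $\ms F$-finite, then it has isolated instability.
\end{corollary}

\section{A matrix for the frontal Milnor number}\label{sec:matrix}

A finite map between manifolds of the same dimension is flat. We may therefore take a representative $p\colon N\to U$ which is a branched covering, of degree $m$ say, with $p_*\ms O_N$ free. Let $\ms O$ and $\theta$ be the sheaves of functions and vector fields on $U\times\C$, and put
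\[
\ms B=(p\times\mathrm{id})_*\ms O_{N\times\C}.
\]
This is an $\ms O$-algebra, free of rank $m$, whose sections are functions $b(x,v)$. Multiplication by $b$ has a trace $\Tr b\in\ms O$ and a determinant $\det b\in\ms O$. For $\eta=\eta_u\cdot\p_u+\eta_v\p_v\in\theta$, we set
\[
\nu(\eta)=\eta_v-\lambda(x)\cdot\eta_u\in\ms B,\qquad w=v-q(x)\in\ms B,\qquad g=\det w.
\]
The smooth hypersurface $w=0$ is the graph of $q$. Hence $\ms B/w\ms B=f_*\ms O_N$ and
\begin{equation}\label{eq:T}
\ms T=\frac{\ms B}{w\ms B+\nu(\theta)}.
\end{equation}

Over a small ball of regular values of $p$, the manifold $N$ splits into $m$ sheets. Write $b^j(u,v)$ for the restriction of $b$ to the $j$th sheet. Then $\Tr b=\sum_jb^j$ and $g=\prod_jw^j=\prod_j(v-q^j(u))$, so $g$ is an equation of $X$. By \eqref{eq:contact} we have $\lambda^j=\p q^j/\p u$, that is, $\nu(\eta)^j=\eta(w^j)$. The Leibniz rule now gives
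\begin{equation}\label{eq:trace}
\frac{\eta(g)}{g}=\sum_{j=1}^m\frac{\nu(\eta)^j}{w^j}.
\end{equation}

\begin{lemma}\label{lem:trace}
Suppose that $\ms T$ has finite support. Then $g$ is reduced, and for germs $\eta\in\theta_y$ and $a\in\ms O_y$ at any point $y$,
\[
\eta(g)=ag\iff\nu(\eta)=wb\ \text{ and }\ \Tr b=a\ \text{ for some }b\in\ms B_y.
\]
\end{lemma}

\begin{proof}
Suppose that $q^i=q^j$ on an open set, with $i\ne j$. Then $\nu(\eta)^i=\nu(\eta)^j$ for all $\eta$. At each point of the common graph, every element of $w\ms B+\nu(\theta)$ thus takes equal values on the two sheets. So $\ms T\neq0$ along this graph, contrary to the hypothesis. It follows that the $m$ roots $q^j(u)$ of the monic polynomial $g(u,\cdot)$ are distinct for $u$ in a dense open set $U'$, and $g$ is reduced.

If $\nu(\eta)=wb$, then $\eta(g)=g\Tr b$ by \eqref{eq:trace} and continuity. Conversely, let $\eta(g)=ag$. Over $U'$, multiplying \eqref{eq:trace} by $w^j$ shows that $\nu(\eta)^j$ vanishes on $w^j=0$. Thus $\nu(\eta)$ vanishes on a dense subset of the smooth hypersurface $w=0$. Therefore $\nu(\eta)=wb$ for some $b$, and then $\Tr b=\eta(g)/g=a$.
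\end{proof}

\begin{definition}
We denote by $\ms M$ the cokernel of the $\ms O$-linear map
\[
\Phi\colon\theta\oplus\ms B\longrightarrow\ms B\oplus\ms O,\qquad\Phi(\eta,b)=\big(\nu(\eta)-wb,\ \Tr b\big).
\]
Given a basis of $\ms B$, the map $\Phi$ is a matrix with $m+1$ rows and $m+n+1$ columns.
\end{definition}

\begin{proposition}\label{prop:exact}
If $\ms T$ has finite support, there is an exact sequence of sheaves
\[
0\longrightarrow\frac{J(g)+(g)}{J(g)}\longrightarrow\ms M\longrightarrow\ms T\longrightarrow0.
\]
In particular, $\ms M\cong\ms O/J(g)$ outside $X$.
\end{proposition}

\begin{proof}
By \eqref{eq:T}, the quotient of $\ms M$ by the submodule generated by the class of $(0,1)$ is $\ms T$. By Lemma \ref{lem:trace}, $(0,a)$ lies in the image of $\Phi$ if and only if $ag\in J(g)$. So this submodule is $\ms O/(J(g):g)\cong(J(g)+(g))/J(g)$. Outside $X$, the function $g$ is a unit and $\ms T=0$.
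\end{proof}

\begin{example}
Consider the frontal stabilisation $f_t(x)=(x^3+tx,\,x^4+\frac23tx^2)$ of the $E_6$ curve, taken from \cite[\S1]{MNO}. Here $\lambda=\frac43x$, the algebra $\ms B$ has basis $1,x,x^2$ with $x^3=u-tx$, and $w=v-ux+\frac t3x^2$. With the columns in the order $\p_v,\p_u,1,x,x^2$,
\[
\Phi=\begin{pmatrix}
1&0&-v&-tu/3&u^2\\
0&-4/3&u&t^2/3-v&-4tu/3\\
0&0&-t/3&u&t^2/3-v\\
0&0&3&0&-2t
\end{pmatrix},
\qquad\ms M\cong\frac{\ms O}{(u,\,v-t^2/9)}.
\]
For $t=0$ we have $K(g)=0$, so the frontal codimension is $1$. For $t\ne0$, the point $(0,t^2/9)$ is the only critical point of $g_t$ outside the curve and is nondegenerate, so the frontal Milnor number is also $1$.
\end{example}

\begin{theorem}\label{thm:main}
Let $f\colon(\C^n,S)\to(\C^{n+1},0)$ be a finite and $\ms F$-finite wave front, and let $g$ be the equation of its image defined above. If $(n,n+1)$ are frontal nice dimensions, or if $f$ has corank at most $1$, then
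\[
\mu_{\ms F}(f)=\codim_{\ms F_e}(f)+\dim_\C K(g).
\]
In particular $\mu_{\ms F}(f)\ge\codim_{\ms F_e}(f)$, and equality holds when $f$ is quasihomogeneous.
\end{theorem}

The proof uses the following standard property of matrices. For $r=1$ it is the conservation of the number of solutions of $d$ equations in $d$ unknowns.

\begin{lemma}\label{lem:conservation}
Let $\Phi_t(y)$ be an $r\times(r+d-1)$ matrix, holomorphic in $(y,t)$ near $0\in\C^d\times\C$, and let $\ms M_t$ be its cokernel sheaf for fixed $t$. If $\ms M_0$ vanishes on a punctured neighbourhood of $0$, then for $|t|\ll\epsilon\ll1$,
\[
\dim_\C(\ms M_0)_0=\sum_{y\in B_\epsilon}\dim_\C(\ms M_t)_y.
\]
\end{lemma}

\begin{proof}
Let $M$ be the cokernel over $\C\{y,t\}$; we may assume $M\ne0$. Since $M/tM$ has finite length, $M$ is finite over $\C\{t\}$, and the ideal of maximal minors has grade at least $d$. For a matrix of this size, that condition makes the Buchsbaum--Rim complex a free resolution of $M$ of length $d$ (\cite{BR}, \cite[Theorem A2.10]{Eisenbud}). By the Auslander--Buchsbaum formula, $M$ has positive depth, so it is free over $\C\{t\}$. Both sides of the formula equal its rank.
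\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:isolated}, $f$ has isolated instability. It therefore has a frontal stabilisation $f_t=(p_t,q_t)$, by the definition of nice dimensions or by Remark \ref{rem:existence}. The map $(p_t,t)$ is finite and flat, so we can choose the representatives $p_t\colon N_t\to U$ and the bases of $\ms B$ holomorphically in $t$, with $p_0^{-1}(0)=S$. We obtain $g_t$ and $\Phi_t$, holomorphic in $(y,t)$, and sheaves $\ms T_t$ and $\ms M_t$. After shrinking, $f_t$ is stable over each $y\in X_t$ with $(y,t)\ne(0,0)$, and it has corank at most $1$ if $f$ does. Thus Proposition \ref{prop:exact} applies to every $f_t$. It gives the stalks of $\ms M_t$ as follows.
\begin{enumerate}
\item At $(y,t)=(0,0)$, the dimension is $\codim_{\ms F_e}(f)+\dim_\C K(g)$.
\item If $y\in X_t$ and $(y,t)\ne(0,0)$, the stalk is zero. Indeed, $(\ms T_t)_y=0$ by stability, and $g_t\in J(g_t)$ at $y$ by Proposition \ref{prop:stable} and \eqref{eq:euler}.
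\item If $y\notin X_t$, the stalk is $\ms O_y/J(g_t)$.
\end{enumerate}
Near the origin, $g$ has no critical points outside $X$. By (2) and (3), $\ms M_0$ then vanishes on a punctured neighbourhood of $0$. Lemma \ref{lem:conservation}, with $r=m+1$ and $d=n+1$, yields
\[
\codim_{\ms F_e}(f)+\dim_\C K(g)=\sum_{y\in B_\epsilon\setminus X_t}\dim_\C\frac{\ms O_y}{J(g_t)}<\infty
\]
for small $t\neq0$. By Theorem \ref{thm:siersma}, the sum is $\mu_{\ms F}(f)$. Finally, if $f$ is quasihomogeneous, then $K(g)=0$ by \eqref{eq:euler}.
\end{proof}

\end{document}
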